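\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Thue's Fundamentaltheorem: A Short Proof]
{Thue's Fundamentaltheorem: A Short Proof of Voutier's Irrationality Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the effective irrationality measures
that Voutier derived from Thue's Fundamentaltheorem. Its analytic part is a
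single inequality, proved by induction. On the principal branch of the $n$-th
root this inequality bounds the Pad\'e remainder, and on the adjacent branch it
bounds the Pad\'e polynomials. The proof removes two parameters from the original
constant and extends to arbitrary complex arguments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An effective irrationality measure for an algebraic number $\alpha$ of degree $n$
is an inequality
\[
\left| \alpha - \frac{p}{q} \right| > \frac{1}{c|q|^{\kappa+1}},
\]
valid for all integers $p$ and $q \neq 0$, in which $c$ and $\kappa$ are explicit.
Liouville's argument gives $\kappa=n-1$. Any smaller $\kappa$ bounds the solutions
of the Thue equations attached to $\alpha$.

One source of such inequalities is Thue's Fundamentaltheorem of 1910 \cite{Thue},
which constructs approximations to the roots of
$\gamma_{1}(x-\beta_{1})^{n}+\gamma_{2}(x-\beta_{2})^{n}$. Behind it lie the
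hypergeometric Pad\'e approximations to $w^{1/n}$, which were later used by Siegel
\cite{Siegel}, Baker \cite{Baker} and Chudnovsky \cite{Chud}. Chen and Voutier
\cite{CV} applied Thue's construction to a family of quartic equations.

Voutier \cite[Theorem~2.1]{V1} then proved a general theorem, over $\bQ$ and over
imaginary quadratic fields, which unifies the measures obtained in this way.
Generalisations and refinements followed in \cite{V2,V3,V4}.

\subsection{The Present Work}

Our purpose is to prove that theorem more simply. The proof in \cite{V1} starts
from Thue's differential equation and takes an integral formula for the remainder
from \cite{CV}. It estimates the integral separately for $w$ real and for $|w|=1$.
The polynomials need two more estimates, one quoted from \cite{V0} and one obtained
from a contour integral in \cite{CV}. Non-vanishing is deduced from Thue's
recurrence, and the integer approximations are constructed in four cases. A
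companion result for $w$ near $1$ needs a third pair of estimates, adapted from
Heuberger \cite{Heu}. The later paper \cite{V4} quotes the same estimates for the
polynomials and keeps the division between real $w$ and $|w|=1$.

We replace all of this analysis by one inequality. If $X_{r}$ and $Y_{r}$ are the
Pad\'e polynomials, then
\[
\left| w^{1/n}Y_{r}(w)-X_{r}(w) \right|
\leq \binom{r+1/n}{r} \left| w^{1/n}-1 \right| \left| \sqrt{w}-1 \right|^{2r}
\]
throughout the range $|\arg w| \leq 2\pi$, which covers the plane twice. On the
principal branch this is the bound for the remainder. On the adjacent branch
$\sqrt{w}$ changes sign, so we obtain a second linear form in $X_{r}$ and $Y_{r}$,
now of size $|\sqrt{w}+1|^{2r}$. Solving the two equations bounds $X_{r}$ and
$Y_{r}$. Letting $w \to 1$ gives the non-vanishing. On the arithmetic side, we use
one linear form whose square lies in the base field, and the four cases disappear.

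Several ingredients are classical. The relation \eqref{eq:diff} below is a
hypergeometric differentiation formula. Iterating it leads to the integral in
\cite[Lemma~2.3]{CV}, which is a form of the Mehler--Dirichlet integral
\cite[14.12.1]{DLMF}. For $\arg w=0$ our inequality is contained in the proof of
\cite[Lemma~7.2(a)]{V1}. That Pad\'e polynomials are determined by the branches of
their remainder is familiar from the monodromy approach (compare \cite{Chud}).
Linear forms with a power in the base field are used in work on Thue equations
\cite{Ev,ASS}. The degree count in Lemma~\ref{lem:bounds}(c) and the choice of $r$
in Section~\ref{sec:est} are standard (compare \cite[Lemma~4]{Baker} and
\cite[Lemma~2.8]{CV}). What we have not seen elsewhere is the inequality on the
doubled range and its use in place of any separate estimate for the polynomials.

\subsection{Structure of this paper}

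The results are stated in Section~2. Section~3 gives a Liouville inequality, and
Section~4 gives the analytic inequality and its consequences. Voutier's theorem is
proved in Section~5 and extended in Section~6. No result from the papers above is
used in the proofs.

\subsection{Notation}

We fix an integer $n \geq 3$ and write $\nu=1/n$ and
$(y)_{j}=y(y+1)\cdots(y+j-1)$. The letter $r$ denotes a non-negative integer. Put
\[
X_{r}(w)={}_{2}F_{1}(-r,-r-\nu;1-\nu;w), \qquad Y_{r}(w)=w^{r}X_{r}(1/w)
\]
and
\[
b_{r}=\frac{(1+\nu)_{r}}{r!}=\frac{n\Gamma(r+1+1/n)}{\Gamma(1/n)\,r!}.
\]
Writing out the hypergeometric series, we have
\begin{equation}
\label{eq:coeff}
X_{r}(w)=b_{r}\sum_{j+m=r} f_{j,m}w^{j},
\qquad
f_{j,m}=\frac{(j+m)!^{2}}{j!\,m!\,(1-\nu)_{j}(1+\nu)_{m}},
\end{equation}
with the convention that $f_{j,m}=0$ if an index is negative.

As in \cite{V1}, $D_{n,r}$ is the least common denominator of the coefficients of
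$X_{r}$. For a positive integer $d$, the greatest common divisor of the numerators
of the coefficients of $X_{r}(1-dy)$ is written $N_{d,n,r}$, and
\[
\cN_{d,n}=\prod_{p \mid n} p^{\min(v_{p}(d),\,v_{p}(n)+1/(p-1))},
\]
where $v_{p}$ is the $p$-adic valuation. From now on, $w^{1/n}$ is the principal
value, defined by $-\pi<\arg w \leq \pi$.

\section{Results}

\begin{thm}
\label{thm:main}
Let $\bK$ be $\bQ$ or an imaginary quadratic field, with ring of integers
$\cO_{\bK}$. Let $\beta_{1} \neq \beta_{2}$ be algebraic integers. Suppose either
that $\beta_{1},\beta_{2},\gamma_{1},\gamma_{2} \in \bK$, or that $\bK(\beta_{1})$
is a quadratic extension of $\bK$ which contains $\gamma_{1}$ and whose non-trivial
automorphism takes $\beta_{1},\gamma_{1}$ to $\beta_{2},\gamma_{2}$. Given
$x \in \cO_{\bK}$, set
\[
U=-\gamma_{2}(x-\beta_{2})^{n}, \qquad Z=\gamma_{1}(x-\beta_{1})^{n}, \qquad W=Z/U,
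\]
\[
\cA=\frac{\beta_{1}(x-\beta_{2})W^{1/n}-\beta_{2}(x-\beta_{1})}
{(x-\beta_{2})W^{1/n}-(x-\beta_{1})},
\]
where $U$, $Z$, $U-Z$ and the last denominator are assumed to be non-zero.

Let $g$ be a non-zero algebraic number and $d$ a positive integer such that $U/g$,
$Z/g$ and $(U-Z)/(dg)$ are algebraic integers. Suppose that there are non-zero
algebraic integers $h_{r}$ and positive real numbers $h$, $\cC_{n}$, $\cD_{n}$ such
that, for every $r$, we have $h_{r}/g^{r} \in \bK$, $|h_{r}| \leq h$ and
\begin{equation}
\label{eq:denom}
b_{r}\frac{D_{n,r}}{N_{d,n,r}}<\cC_{n}\left( \frac{\cD_{n}}{\cN_{d,n}} \right)^{r}.
\end{equation}

Denote the two numbers $|\sqrt{U} \pm \sqrt{Z}|^{2}$ by $\mu \leq \lambda$, and set
\[
E=\frac{|g|\cN_{d,n}}{\cD_{n}\,\mu}, \qquad
Q=\frac{\cD_{n}\,\lambda}{|g|\cN_{d,n}}, \qquad
\kappa=\frac{\log Q}{\log E},
\]
\[
k_{0}=\left( |x-\beta_{1}|+|x-\beta_{2}| \right)\cC_{n}, \qquad
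l_{0}=\left| 1-W^{1/n} \right| |x-\beta_{2}|\,|\cA-\beta_{1}|\,\cC_{n}.
\]

If $E>1$, and $0<W<1$ or $|W|=1$, then $\kappa \geq 0$ and all
$p,q \in \cO_{\bK}$ with $q \neq 0$ satisfy
\begin{equation}
\label{eq:result}
\left| \cA-\frac{p}{q} \right|>\frac{1}{c|q|^{\kappa+1}},
\end{equation}
with $c=4k_{0}Q\max(1,5l_{0}E)^{\kappa}$.
\end{thm}

\begin{rem}
\label{rem:compare}
This contains Theorem~2.1 of \cite{V1}. Our non-vanishing assumptions are implicit
there, since $W$, $E$ and $\cA$ must be defined and $W \neq 0$. In \cite{V1}, $d$ is
taken to be maximal, and \eqref{eq:denom} is assumed with $b_{r}$ replaced by the
maximum of $b_{r}$ and two other numbers. The values of $E$, $Q$ and $\kappa$ are the
same as ours. The constant there is obtained from ours by multiplying $k_{0}$ and
$l_{0}$ by $h|\sqrt{\tau}|$, for a certain non-zero $\tau \in \cO_{\bK}$. This factor
is at least $1$, because $h_{0}$ is also a non-zero element of $\cO_{\bK}$.
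\end{rem}

The same proof deals with every other value of $W$.

\begin{thm}
\label{thm:allW}
Keep the hypotheses of Theorem~$\ref{thm:main}$, including $E>1$, but omit the
condition that $0<W<1$ or $|W|=1$.

{\rm (a)} Inequality \eqref{eq:result} holds with $c=5k_{0}Q\max(1,5l_{0}E)^{\kappa}$.

{\rm (b)} If $1/2 \leq |W| \leq 2$, it holds with $c=4k_{0}Q\max(1,2l_{0}E)^{\kappa}$.

In both parts, $E$ and $Q$ may be replaced, in $\kappa$ and in $c$, by any $E'$ and
$Q'$ with $1<E' \leq E$ and $Q' \geq Q$.
\end{thm}

\begin{rem}
We check in Section~6 that part~(b) contains the second theorem of \cite{V1}
(Theorem~2.4 there) and improves its exponent.
\end{rem}

\section{A Diophantine Lemma}

The numbers $h_{r}$ enter the proof only through the following observation.

\begin{lem}
\label{lem:liouville}
Let $\bK$ and $g$ be as in Theorem~$\ref{thm:main}$. If $y \neq 0$, $y^{2} \in \bK$
and $y/g^{r}$ is an algebraic integer, then $|y| \geq |g|^{r}$.
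\end{lem}

\begin{proof}
For each positive integer $m$, the number
\[
h_{2mr}\left( y/g^{r} \right)^{2m}=\left( h_{2mr}/g^{2mr} \right) y^{2m}
\]
is a non-zero element of $\cO_{\bK}$, so its absolute value is at least $1$. Thus
$|y/g^{r}| \geq h^{-1/(2m)}$, and we let $m \to \infty$.
\end{proof}

\section{Analytic Bounds}

We begin with the inequality of the Introduction, writing $w=e^{2a}$.

\begin{lem}
\label{lem:key}
For every complex number $a$ with $|\Imag a| \leq \pi$,
\[
\left| e^{2\nu a}Y_{r}(e^{2a})-X_{r}(e^{2a}) \right|
\leq b_{r}\left| e^{2\nu a}-1 \right| \left| e^{a}-1 \right|^{2r}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:coeff}, the expression on the left is $2b_{r}e^{(r+\nu)a}G_{r}(a)$, where
\[
G_{r}(a)=\sum_{j+m=r} f_{j,m}\sinh\left( (m-j+\nu)a \right).
\]
So we must show that
\begin{equation}
\label{eq:G}
|G_{r}(a)| \leq |\sinh \nu a|\,|2\sinh(a/2)|^{2r}.
\end{equation}
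By continuity, it is enough to do so for $|\Imag a|<\pi$. We use induction on $r$.
For $r=0$ there is equality.

Let $j+m=r \geq 1$. Then
\[
r\left( f_{j,m-1}-f_{j-1,m} \right)=\frac{m(m+\nu)-j(j-\nu)}{r}\,f_{j,m}
=(m-j+\nu)f_{j,m}.
\]
Since $2\sinh a\sinh y=\cosh(y+a)-\cosh(y-a)$, this gives
\begin{equation}
\label{eq:diff}
G_{r}'(a)=2r\sinh(a)\,G_{r-1}(a).
\end{equation}

The function $\sinh(s/2)$ maps the strip $|\Imag s|<\pi$ conformally onto the
complement of $\{iy : y \in \bR,\ |y| \geq 1\}$, which is star-shaped about $0$.
Hence
\[
\sinh(s(t)/2)=t\sinh(a/2), \qquad 0 \leq t \leq 1,
\]
defines a smooth path $s(t)=u(t)+iv(t)$ from $0$ to $a$ in the strip. Along it,
\[
t\,s'(t)=2\tanh(s/2)=2\,\frac{\sinh u+i\sin v}{\cosh u+\cos v},
\]
so $uu' \geq 0$ and $vv' \geq 0$. Thus $|u|$ and $|v|$ are non-decreasing. So is
$|\sinh \nu s|^{2}=\sinh^{2}\nu u+\sin^{2}\nu v$, because $\nu|v|<\pi/2$.

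Put $S=4\sinh^{2}(a/2)$. The inductive hypothesis now gives
\[
|G_{r-1}(s(t))| \leq |\sinh \nu a|\left( |S|t^{2} \right)^{r-1}.
\]
Also $2\cosh s(t)=2+St^{2}$, so $\sinh(s)\,s'(t)=St$. Integrating \eqref{eq:diff}
along the path, with $G_{r}(0)=0$, we obtain
\[
|G_{r}(a)|=\left| \int_{0}^{1} 2rSt\,G_{r-1}(s(t))\,dt \right|
\leq |\sinh \nu a|\,|S|^{r}\int_{0}^{1} 2rt^{2r-1}\,dt,
\]
which is \eqref{eq:G}.
\end{proof}

\begin{lem}
\label{lem:bounds}
Let $U$ and $Z$ be distinct non-zero complex numbers, and define $W$, $\mu$ and
$\lambda$ as in Theorem~$\ref{thm:main}$. Put $\omega=W^{1/n}$,
$M=\max(|W|,1/|W|)$,
\[
A_{r}=U^{r}X_{r}(W), \qquad B_{r}=U^{r}Y_{r}(W)=Z^{r}X_{r}(1/W)
\]
and
\[
k=1.21+0.58\left( M^{1/3}-1 \right)(1+\mu/\lambda).
\]
Then, for every $r$,

{\rm (a)} $|\omega B_{r}-A_{r}| \leq |\omega-1|\,b_{r}\mu^{r}$,

{\rm (b)} $\max(|A_{r}|,|B_{r}|) \leq k\,b_{r}\lambda^{r}$,

{\rm (c)} $A_{r}B_{r+1} \neq A_{r+1}B_{r}$.
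\end{lem}

\begin{proof}
(a) Write $W=e^{2a}$ with $-\pi/2<\Imag a \leq \pi/2$, so that $\omega=e^{2\nu a}$.
As $\Real e^{a} \geq 0$, we have $\mu=|U||e^{a}-1|^{2}$ and
$\lambda=|U||e^{a}+1|^{2}$. Now apply Lemma~\ref{lem:key}.

(b) Since $A_{0}=B_{0}=1$, we may assume that $r \geq 1$. Choose $a'=a \pm \pi i$
with $|\Imag a|+|\Imag a'|=\pi$, and put $\omega'=e^{2\nu a'}$. As $e^{a'}=-e^{a}$,
Lemma~\ref{lem:key} at $a'$ gives
\begin{equation}
\label{eq:second}
|\omega' B_{r}-A_{r}| \leq |\omega'-1|\,b_{r}\lambda^{r}.
\end{equation}
With $R=\omega B_{r}-A_{r}$ and $R'=\omega' B_{r}-A_{r}$, we have
\[
B_{r}=\frac{R-R'}{\omega-\omega'}, \qquad
A_{r}=\frac{\omega' R-\omega R'}{\omega-\omega'}.
\]

It remains to work out the constant. Write $\omega=\rho e^{i\theta}$ and
$\omega'=\rho e^{i\theta'}$, where $|\theta|+|\theta'|=2\pi\nu$. Then
$|\omega-\omega'|=2\rho\sin\pi\nu$ and
\[
|\omega-1| \leq |\rho-1|+\min(1,\rho)|\theta|
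=\min(1,\rho)\left( M^{\nu}-1+|\theta| \right),
\]
and likewise for $\omega'$. Since $\max(1,\rho)\min(1,\rho)=\rho$, part~(a) and
\eqref{eq:second} give
\[
\max(|A_{r}|,|B_{r}|) \leq \max(1,\rho)\frac{|R|+|R'|}{|\omega-\omega'|}
\leq \frac{2\pi\nu+(M^{\nu}-1)(1+\mu/\lambda)}{2\sin\pi\nu}\,b_{r}\lambda^{r}.
\]
For $0<\nu \leq 1/3$, we have $2\sin\pi\nu \geq 3\sqrt{3}\,\nu$ by concavity and
$M^{\nu}-1 \leq 3\nu(M^{1/3}-1)$ by convexity. As $2\pi/(3\sqrt{3})<1.21$ and
$1/\sqrt{3}<0.58$, the last fraction is at most $k$.

(c) The polynomial $P=X_{r}Y_{r+1}-X_{r+1}Y_{r}$ has degree at most $2r+1$. By
Lemma~\ref{lem:key},
\[
P(w)=Y_{r}\left( w^{\nu}Y_{r+1}-X_{r+1} \right)-Y_{r+1}\left( w^{\nu}Y_{r}-X_{r} \right)
=O\left( |w-1|^{2r+1} \right)
\]
as $w \to 1$, so $P(w)=P(0)(1-w)^{2r+1}$. Here $P(0) \neq 0$, since $X_{r}(0)=1$
and $Y_{r}(0)=(1+\nu)_{r}/(1-\nu)_{r}$ increases strictly with $r$. Hence
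$P(W) \neq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix $p,q \in \cO_{\bK}$ with $q \neq 0$. We use the notation of
Lemma~\ref{lem:bounds} and write $\delta_{r}=D_{n,r}/N_{d,n,r}$. The condition on $W$
is needed only in the last paragraph of the proof.

\subsection{Construction of linear forms}

Put
\[
\xi=(x-\beta_{2})(p-\beta_{1}q), \quad \eta=(x-\beta_{1})(p-\beta_{2}q), \quad
\Lambda_{r}=\delta_{r}\left( \xi A_{r}-\eta B_{r} \right).
\]
The algebraic integers $\xi$ and $\eta$ are not both zero, because
$qUZ(\beta_{1}-\beta_{2}) \neq 0$. By Lemma~\ref{lem:bounds}(c), no two consecutive
$\Lambda_{r}$ vanish.

By the definition of $\delta_{r}$, we have
$\delta_{r}X_{r}(1-dy)=\sum_{j=0}^{r} m_{j}y^{j}$ with $m_{j} \in \bZ$. Thus
\[
\delta_{r}A_{r}=\sum_{j=0}^{r} m_{j}\left( \frac{U-Z}{d} \right)^{j}U^{r-j},
\]
and $\delta_{r}B_{r}$ is the same sum with $U$ and $Z$ exchanged. It follows that
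$\Lambda_{r}/g^{r}$ is an algebraic integer.

If $\beta_{1} \notin \bK$, conjugation over $\bK$ exchanges $\xi$ with $\eta$ and
$U$ with $-Z$. It therefore fixes $UZ$, exchanges $A_{r}$ with $(-1)^{r}B_{r}$, and
takes $\Lambda_{r}$ to $\pm\Lambda_{r}$. So $UZ$ and $\Lambda_{r}^{2}$ lie in $\bK$,
as they plainly do when $\beta_{1} \in \bK$. Lemma~\ref{lem:liouville} gives
\begin{equation}
\label{eq:lower}
|UZ| \geq |g|^{2}, \qquad\mbox{and}\qquad
|\Lambda_{r}| \geq |g|^{r} \quad\mbox{whenever } \Lambda_{r} \neq 0.
\end{equation}

\subsection{Estimates}
\label{sec:est}

The definition of $\cA$ can be rewritten as
\[
(x-\beta_{1})(\cA-\beta_{2})=\omega(x-\beta_{2})(\cA-\beta_{1}).
\]
Substituting $p=q\cA+\varepsilon$ in $\xi$ and $\eta$, we find that
\[
\frac{\Lambda_{r}}{\delta_{r}}
=\varepsilon\left( (x-\beta_{2})A_{r}-(x-\beta_{1})B_{r} \right)
-q(x-\beta_{2})(\cA-\beta_{1})\left( \omega B_{r}-A_{r} \right).
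\]
By \eqref{eq:lower}, Lemma~\ref{lem:bounds}(a),(b) and \eqref{eq:denom},
\begin{equation}
\label{eq:basic}
1<kk_{0}|\varepsilon|Q^{r}+l_{0}|q|E^{-r}
\qquad\mbox{whenever } \Lambda_{r} \neq 0.
\end{equation}
This holds for infinitely many $r$, and $E>1$. Hence $Q \geq 1$ and $\kappa \geq 0$.

Given $T>1$, let $r_{0}$ be the least non-negative integer with
$E^{r_{0}} \geq Tl_{0}|q|$. Since $|q| \geq 1$, we have
$E^{r_{0}} \leq \max(1,Tl_{0}E)|q|$. We may apply \eqref{eq:basic} with $r=r_{0}$ or
with $r=r_{0}+1$, and either choice gives
\[
1-\frac{1}{T}<kk_{0}|\varepsilon|Q^{r_{0}+1}
\leq kk_{0}|\varepsilon|Q\max(1,Tl_{0}E)^{\kappa}|q|^{\kappa}.
\]
As $|\varepsilon|=|q||\cA-p/q|$, this proves \eqref{eq:result} with
\begin{equation}
\label{eq:cT}
c=\frac{Tk}{T-1}\,k_{0}Q\max(1,Tl_{0}E)^{\kappa}.
\end{equation}
Taking $T=5$, we need only check that $k \leq 3.2$.

\subsection{The size of $k$}

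We show that $E>1$ bounds $M$. By \eqref{eq:coeff} and Lemma~\ref{lem:key} at
$a=\pi i$, we have $0<X_{r}(1) \leq 4^{r}b_{r}$. Since $\delta_{r}X_{r}(1)=m_{0}$ is
an integer, \eqref{eq:denom} gives $1<\cC_{n}(4\cD_{n}/\cN_{d,n})^{r}$ for all $r$.
Thus $\cN_{d,n} \leq 4\cD_{n}$. From $E>1$ and \eqref{eq:lower}, we now get
\begin{equation}
\label{eq:mu}
\left( |U|^{1/2}-|Z|^{1/2} \right)^{2} \leq \mu<4|g| \leq 4|UZ|^{1/2}.
\end{equation}
So $M^{1/2}+M^{-1/2}<6$, and on squaring,
\begin{equation}
\label{eq:M}
M<34<3.24^{3}.
\end{equation}

If $|W|=1$, then $k=1.21$. If $0<W<1$, then $\lambda-\mu=4|UZ|^{1/2}$, so
\eqref{eq:mu} gives $\mu/\lambda<1/2$. Therefore
$k<1.21+0.58 \cdot 2.24 \cdot 1.5<3.2$, and the theorem is proved. \qed

\begin{rem}
A bound such as \eqref{eq:M} is also needed in the original argument. Lemma~7.3(a)
of \cite{V1} is stated for all distinct positive arguments, and includes the estimate
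$Y_{r}(w) \leq 2\,r!\,(1+\sqrt{w})^{2r}/(1-\nu)_{r}$ for $0<w<1$. Letting $w \to 0$,
this would give $b_{r} \leq 2$, whereas $b_{r} \to \infty$. The proof above shows
that the theorem itself is unaffected.
\end{rem}

\section{Proof of Theorem~\ref{thm:allW}}

Both \eqref{eq:cT} and \eqref{eq:M} were proved without the condition on $W$. For
part~(a), we have $k<1.21+0.58 \cdot 2.24 \cdot 2<4$, and we take $T=5$. For
part~(b), we have $M \leq 2<1.26^{3}$, so $k<1.21+0.58 \cdot 0.26 \cdot 2<2$, and we
take $T=2$. Finally, \eqref{eq:basic} remains true with $E'$ and $Q'$ in place of
$E$ and $Q$, and hence so does \eqref{eq:cT}. \qed

\begin{rem}
Theorem~2.4 of \cite{V1} assumes that $|1-W|<1$ and $|1-1/W|<1$, so that
$1/2<|W|<2$. Its conclusion is that of part~(b), with the extra factors described in
Remark~\ref{rem:compare}, for
\[
E'=\frac{|g|\cN_{d,n}}{\cD_{n}}\,\frac{4(|U|-|U-Z|)}{|U-Z|^{2}}>1, \qquad
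Q'=\frac{2\cD_{n}(|U|+|Z|)}{|g|\cN_{d,n}}.
\]
Since $\lambda+\mu=2(|U|+|Z|)$, we have $Q'>Q$. Since $\lambda\mu=|U-Z|^{2}$ and
$4|U| \leq (\sqrt{\lambda}+\sqrt{\mu})^{2} \leq \lambda+3|U-Z|$, we have $E'<E$. So
that theorem follows from part~(b), and using $E$ and $Q$ themselves gives a strictly
smaller exponent.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ASS}
S. Akhtari, N. Saradha and D. Sharma,
\emph{Thue's inequalities and the hypergeometric method}, arXiv:1603.03340.

\bibitem{Baker}
A. Baker, \emph{Rational approximations to $\sqrt[3]{2}$ and other algebraic numbers},
Quart. J. Math. Oxford 15 (1964), 375--383.

\bibitem{CV}
J. H. Chen and P. M. Voutier, \emph{Complete solution of the diophantine equation
$X^{2}+1=dY^{4}$ and a related family of quartic Thue equations},
J. Number Theory 62 (1997), 71--99; arXiv:1401.5450.

\bibitem{Chud}
G. V. Chudnovsky, \emph{On the method of Thue--Siegel},
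Ann. of Math. 117 (1983), 325--382.

\bibitem{Ev}
J.-H. Evertse, \emph{On the representation of integers by binary cubic forms of
positive discriminant}, Invent. Math. 73 (1983), 117--138.

\bibitem{Heu}
C. Heuberger, \emph{All solutions to Thomas' family of Thue equations over imaginary
quadratic number fields}, J. Symbolic Comput. 41 (2006), 980--998.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov/}.

\bibitem{Siegel}
C. L. Siegel, \emph{Die Gleichung $ax^{n}-by^{n}=c$}, Math. Ann. 114 (1937), 57--68.

\bibitem{Thue}
A. Thue, \emph{Ein Fundamentaltheorem zur Bestimmung von Ann\"aherungswerten aller
Wurzeln gewisser ganzer Funktionen}, J. Reine Angew. Math. 138 (1910), 96--108.

\bibitem{V0}
P. M. Voutier, \emph{Rational approximations to $\sqrt[3]{2}$ and other algebraic
numbers revisited}, J. Th\'eor. Nombres Bordeaux 19 (2007), 263--288.

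\bibitem{V1}
P. M. Voutier, \emph{Thue's Fundamentaltheorem, I: The general case},
Acta Arith. 143 (2010), 101--144. Statements are cited from arXiv:0805.3176.

\bibitem{V2}
P. M. Voutier, \emph{Effective irrationality measures and approximation by algebraic
conjugates}, Acta Arith. 149 (2011), 131--143.

\bibitem{V3}
P. M. Voutier, \emph{Thue's Fundamentaltheorem, II: Further refinements and examples},
J. Number Theory 160 (2016), 215--250.

\bibitem{V4}
P. M. Voutier, \emph{Improved constants for effective irrationality measures from
hypergeometric functions}, arXiv:2111.01044.

\end{thebibliography}

\end{document}
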